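\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\jbk}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hdf}{\mathcal{H}_{\mathrm{div}}}
\newcommand{\Hdrf}{\mathcal{H}_{\mathrm{div,rot}}}
\newcommand{\HD}{\mathcal{H}_{\mathrm{div}}^{\mathcal{D}}}
\newcommand{\GH}{\nabla\mathcal{H}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\DL}{\mathcal{D}^{\mathrm{div}}}
\newcommand{\NP}{\mathcal{K}^{\mathrm{div}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Decompositions of surface vector fields on Lipschitz boundaries via an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
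\maketitle

\begin{abstract}
Fukushima and Kang showed that a vector field on the boundary of a bounded $C^{1,\alpha}$-domain in $\R^3$, $\alpha>1/2$, splits orthogonally into an interior harmonic gradient, an exterior harmonic gradient, and a field whose harmonic extensions to both sides are divergence-free. They also identified the related codimensions with first Betti numbers. We give a short proof of these theorems from the div--rot form of the Dirichlet integral on the whole space. The proof applies to every bounded Lipschitz domain in every dimension $d\ge3$.
\end{abstract}

\section{Introduction}

This paper concerns the orthogonal decomposition of surface vector fields found by Fukushima and Kang \cite{FK}, and its comparison with an earlier decomposition due to Fukushima, Ji and Kang \cite{FJK}. The proof in \cite{FK} works with singular integral operators on the boundary. We work instead with vector fields on the whole space, where the main orthogonality relation is an integration by parts and its converse follows by inserting one test field. The smoothness assumption on the boundary then becomes unnecessary.

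We first fix the setting. Throughout, $d\ge3$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain, whose boundary need not be connected. We put $\Omega^-:=\Omega$ and $\Omega^+:=\R^d\setminus\overline\Omega$. The outward normal is $\nu$, the trace from $\Omega^\pm$ is $u|_\pm$, and $\nabla\times w:=(\p_jw_k-\p_kw_j)_{j<k}$. For an integer $s\ge0$, the space $H^s_{-1}(\Omega^+)$ consists of those $u$ with $(1+|x|)^{-1}\nabla^ju\in L^2(\Omega^+)$ for $0\le j\le s$.

Let $\Gamma$ be the decaying solution of $\Delta\Gamma=\delta$, and let $\SL[\varphi]:=\Gamma*(\varphi\,d\sigma)$ be the single layer potential. Its trace is an isomorphism from $H^{-1/2}(\p\Omega)$ onto $H^{1/2}(\p\Omega)$, and
\[
\jbk{f,g}_*:=-\jbk{\SL^{-1}[f],g}_{\p\Omega}
\]
is an inner product on $\Hs:=H^{1/2}(\p\Omega,\R^d)$ which induces the usual topology (see \cite{McLean}). Orthogonality in $\Hs$ always refers to it. For $f\in\Hs$ we set $v^f:=\SL[\SL^{-1}[f]]$ on $\R^d$. The restrictions $v^f_\pm$ of $v^f$ to $\Omega^\pm$ are the unique harmonic extensions of $f$ in $H^1(\Omega^-)$ and $H^1_{-1}(\Omega^+)$. In the notation of \cite{FK}, the subspaces to be studied are
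\begin{align*}
\Hdf^\pm&:=\{f\in\Hs\mid \nabla\cdot v^f_\pm=0\},\qquad \Hdf:=\Hdf^-\cap\Hdf^+,\\
\Hdrf^\pm&:=\{f\in\Hdf^\pm\mid \nabla\times v^f_\pm=0\},\\
\GH^-&:=\{(\nabla u)|_-\mid u\in H^2(\Omega^-),\ \Delta u=0\},\\
\GH^+&:=\{(\nabla u)|_+\mid u\in H^2_{-1}(\Omega^+),\ \Delta u=0\}.
\end{align*}
The spaces $\Hdf^\pm$ and $\Hdrf^\pm$ are closed, and $\GH^\pm\subset\Hdrf^\pm$.

One more subspace comes from \cite{FJK}. For $x\notin\p\Omega$, let
\begin{equation}\label{eq_DL}
\DL[f](x):=\int_{\p\Omega}\bigl((\nu\cdot f)\nabla_y\Gamma-(\nabla_y\Gamma\cdot f)\nu+(\nabla_y\Gamma\cdot\nu)f\bigr)\,d\sigma(y),
\end{equation}
where $\Gamma$ stands for $\Gamma(x-y)$. The operator $\NP$ is determined by
\begin{equation}\label{eq_jump}
\DL[f]|_\pm=\bigl(\NP\mp\tfrac12I\bigr)[f].
\end{equation}
It is the principal value of \eqref{eq_DL} on $\p\Omega$ \cite[Proposition 2.4]{FJK}, but we use only \eqref{eq_jump}. Put
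\[
\HD:=\Ran\bigl(\NP+\tfrac12I\bigr)\bigl(\NP-\tfrac12I\bigr).
\]
For $C^{1,\alpha}$-domains in $\R^3$ with $\alpha>1/2$, it is shown in \cite{FJK} that
\begin{equation}\label{eq_FJK}
\Hs=\Hdrf^-\oplus\Hdrf^+\oplus\HD
\end{equation}
and that $\dim(\Hdf/\HD)\le b_1(\p\Omega)$, where $b_1$ is the first Betti number.

The three theorems below are proved in \cite{FK} for the same class of domains, and an extension to $C^{1,1}$-domains in higher dimensions is indicated there. The first is the central one.

\begin{theo}\label{theo_main}
For every bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge3$,
\[
(\Hdf^\pm)^\perp=\GH^\mp.
\]
\end{theo}

In particular, the spaces $\GH^\pm$ are closed. They are mutually orthogonal because $\GH^-\subset\Hdf^-$, and the orthogonal complement of their sum is $\Hdf^+\cap\Hdf^-$. This gives the first assertion of the next theorem. The second follows from \eqref{eq_betti2} below.

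\begin{theo}\label{theo_dec}
For every bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge3$, there is an orthogonal decomposition
\begin{equation}\label{eq_FK}
\Hs=\GH^-\oplus\GH^+\oplus\Hdf.
\end{equation}
If $b_1(\p\Omega)=0$, for instance if $\p\Omega$ is simply connected, then $\Hdf$ may be replaced by $\HD$.
\end{theo}

The last theorem measures the difference between the two decompositions.

\begin{theo}\label{theo_betti}
For every bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge3$, the orthogonal decomposition \eqref{eq_FJK} holds, $\HD\subset\Hdf$, and
\begin{align}
\dim(\Hdrf^\pm/\GH^\pm)&=b_1(\Omega^\pm),\label{eq_betti1}\\
\dim(\Hdf/\HD)&=b_1(\p\Omega).\label{eq_betti2}
\end{align}
Hence \eqref{eq_FJK} and \eqref{eq_FK} coincide exactly when $b_1(\p\Omega)=0$. For $d=3$ this means that each component of $\p\Omega$ is simply connected.
\end{theo}

In \cite{FK}, Theorem \ref{theo_main} is derived from a closed range theorem. That argument needs Sobolev bounds and jump relations for singular integrals, the multiplier property of $\nu$ on $H^{1/2}$, and the invertibility of two boundary operators in higher-order spaces. The codimensions are then obtained from interior and exterior Helmholtz decompositions, a Hodge-type theorem, and an $H^1$-regularity theorem for tangential fields. None of these is used here. Our main tools are Plancherel's theorem, extension across a Lipschitz boundary, and de Rham's theorem. We also prove \eqref{eq_FJK}, which \cite{FK} quotes from \cite{FJK}.

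The ingredients have precedents. The div--rot form of the Dirichlet integral is classical. Green's formulas for it on $\Omega^\pm$, the description of $\Hdrf^\pm$ as eigenspaces of $\NP$, and the use of de Rham cohomology in this problem all appear in \cite{FJK}. Reading a double layer operator as a comparison of interior and exterior energies goes back to Poincar\'e; see \cite{Costabel,KPS}. Extending a field and then solving a div--rot system in the whole space is a standard way of constructing vector potentials \cite{GR}. Cohomology classes of bounded Lipschitz domains are known to have representatives smooth up to the boundary \cite{CM}. Finally, an analogue of Theorem \ref{theo_main} for the $L^2(\p\Omega)$ inner product is proved by layer potentials in \cite{BGK}.

Section \ref{sec_main} proves Theorem \ref{theo_main}, and Section \ref{sec_betti} proves Theorem \ref{theo_betti}. In the closing discussion we show how to compute the components in \eqref{eq_FK}.

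\section{Proof of Theorem \ref{theo_main}}\label{sec_main}

Let $E$ be the completion of $C_c^\infty(\R^d,\R^d)$ in the norm $\|\nabla w\|_{L^2}$, that is, the space of $w\in L^{2d/(d-2)}$ with $\nabla w\in L^2$. It contains $H^1(\R^d,\R^d)$ and every $v^f$. Its elements restrict to $H^1_{-1}(\Omega^+)$ by Hardy's inequality. We write $\gamma:E\to\Hs$ for the trace and
\[
Dw:=(\nabla\cdot w,\ \nabla\times w).
\]
The identity
\begin{equation}\label{eq_lap}
\Delta w_k=\p_k(\nabla\cdot w)+\sum_j\p_j(\p_jw_k-\p_kw_j)
\end{equation}
and uniqueness of harmonic extensions show that, for $w\in E$,
\begin{equation}\label{eq_unique}
Dw=0\text{ in }\Omega^\pm\quad\Longrightarrow\quad w=v^{\gamma w}\text{ in }\Omega^\pm\ \text{ and }\ \gamma w\in\Hdrf^\pm.
\end{equation}
For $p\in L^2(\R^d)$, let $\N[p]:=(\nabla\Gamma)*p$, the Fourier multiplier with symbol $-i\xi/|\xi|^2$. By Plancherel's theorem,
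\[
\N[p]\in E,\qquad \nabla\cdot\N[p]=p,\qquad \nabla\times\N[p]=0.
\]

The following identity expresses $\jbk{f,g}_*$ through an \emph{arbitrary} extension of $g$. This freedom is the key to the proof.

\begin{lemm}\label{lemm_energy}
For $f\in\Hs$ and $w\in E$,
\begin{equation}\label{eq_energy}
\jbk{f,\gamma w}_*=\int_{\R^d}\nabla v^f:\nabla w\,dx=\int_{\R^d}Dv^f\cdot Dw\,dx.
\end{equation}
\end{lemm}

\begin{proof}
By density we may take $w\in C_c^\infty$. The first equality is the distributional equation $\Delta v^f=\SL^{-1}[f]\,d\sigma$ tested against $w$. The second follows by integrating \eqref{eq_lap} against $v^f_k$ and summing over $k$.
\end{proof}

Next we restate the definition of $\GH^\pm$ in two ways. Condition (ii) will give orthogonality, and condition (iii) will give closedness.

\begin{lemm}\label{lemm_grad}
For $f\in\Hs$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
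\item $f\in\GH^\pm$.
\item $f=\gamma w$ for some $w\in E$ with $\nabla\times w=0$ in $\R^d$ and $\nabla\cdot w=0$ in $\Omega^\pm$.
\item $v^f_\pm$ is a divergence-free gradient field in $\Omega^\pm$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i)$\Rightarrow$(ii). Write $f=(\nabla u)|_\pm$ as in the definition. In the exterior case the mean value property gives $u\to0$ at infinity, and hence $\nabla^ju=O(|x|^{2-d-j})$. So $\nabla u\in H^1(\Omega^\pm)$ in both cases. Sobolev functions on Lipschitz domains extend with the same regularity \cite[Chapter VI]{Stein}. We may therefore extend $u$ across $\p\Omega$ so that $w:=\nabla u\in H^1(\R^d,\R^d)$.

(ii)$\Rightarrow$(iii). A rotation-free field on $\R^d$ is a gradient, and $v^f_\pm=w$ in $\Omega^\pm$ by \eqref{eq_unique}.

(iii)$\Rightarrow$(i). Write $v^f_\pm=\nabla u$. Then $u$ is harmonic. It is of class $H^2$ on bounded parts of $\Omega^\pm$, since $\nabla u$ is of class $H^1$ there and $\p\Omega$ is Lipschitz. It remains to check the decay in the exterior case. The single layer potential $v^f$ has a termwise differentiable expansion $v^f=c\,\Gamma+O(|x|^{1-d})$ with $c\in\R^d$, and $\nabla\cdot v^f_+=0$ forces $c=0$. Thus $\nabla u=O(|x|^{1-d})$. After subtracting a constant we have $u=O(|x|^{2-d})$, and so $u\in H^2_{-1}(\Omega^+)$.
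\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Let $g\in\GH^\mp$, and write $g=\gamma w$ as in Lemma \ref{lemm_grad}(ii). Then $\nabla\times w$ vanishes everywhere and $\nabla\cdot w$ vanishes in $\Omega^\mp$, so \eqref{eq_energy} becomes
\begin{equation}\label{eq_key}
\jbk{f,g}_*=\int_{\Omega^\pm}(\nabla\cdot v^f)(\nabla\cdot w)\,dx\qquad(f\in\Hs).
\end{equation}
If $f\in\Hdf^\pm$, this is zero. Conversely, let $f\perp\GH^\mp$. The field $w=\N[1_{\Omega^\pm}\nabla\cdot v^f]$ satisfies (ii), and for this choice \eqref{eq_key} reads $0=\int_{\Omega^\pm}|\nabla\cdot v^f|^2dx$. Hence
\[
(\GH^\mp)^\perp=\Hdf^\pm.
\]

It remains to see that $\GH^\mp$ is closed. Condition (iii) says that the harmonic field $v^f_\mp$ has zero divergence and zero circulation along every closed curve in $\Omega^\mp$. If $f_n\to f$ in $\Hs$, then $v_\mp^{f_n}\to v_\mp^f$ locally uniformly with all derivatives, so both properties pass to the limit.
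\end{proof}

\section{Proof of Theorem \ref{theo_betti}}\label{sec_betti}

For an open set $U$, let $H^1_{\mathrm{dR}}(U)$ be the space of smooth rotation-free fields on $U$ modulo gradients. By de Rham's theorem it is naturally isomorphic to $H^1(U;\R)$, so its dimension is $b_1(U)$.

The boundary of a topological manifold has a collar \cite{Brown}. Applying this to $\overline{\Omega^-}$ and $\overline{\Omega^+}$, we get an open neighborhood $V\cong\p\Omega\times(-1,1)$ of $\p\Omega$ in which $\Omega^\pm$ corresponds to $\pm t>0$. The open sets $U^\pm:=\Omega^\pm\cup V$ contain $\overline{\Omega^\pm}$, and the inclusions $\Omega^\pm\subset U^\pm$ are homotopy equivalences. Since $U^-\cup U^+=\R^d$ and $U^-\cap U^+=V$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq_MV}
b_1(\p\Omega)=b_1(\Omega^-)+b_1(\Omega^+).
\end{equation}

\begin{lemm}\label{lemm_dR}
The map $f\mapsto[v^f_\pm]$ from $\Hdrf^\pm$ to $H^1_{\mathrm{dR}}(\Omega^\pm)$ is onto, and its kernel is $\GH^\pm$.
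\end{lemm}

\begin{proof}
The kernel is given by Lemma \ref{lemm_grad}(iii). Every class in $H^1_{\mathrm{dR}}(\Omega^\pm)$ is the restriction of a class on $U^\pm$, so it is represented by a smooth rotation-free field $w$ on $U^\pm$. In the exterior case $w=\nabla\phi$ outside a large ball, because that region is simply connected. Subtracting $\nabla(\eta\phi)$, where $\eta$ is supported in that region and equals $1$ near infinity, we make $w$ vanish near infinity. In either case, after a cutoff that leaves $w$ unchanged in $\Omega^\pm$, we have $w\in C_c^\infty(\R^d,\R^d)$.

The field $w-\N[\nabla\cdot w]\in E$ is divergence-free and rotation-free in $\Omega^\pm$, and it differs from $w$ by a gradient. By \eqref{eq_unique}, its trace lies in $\Hdrf^\pm$ and is mapped to the given class.
\end{proof}

This proves \eqref{eq_betti1}. The next two lemmas serve only to establish \eqref{eq_FJK} for Lipschitz domains. Put $\B_\pm:=\frac12I\pm\NP$, so that $\B_++\B_-=I$.

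\begin{lemm}\label{lemm_B}
For $f,g\in\Hs$,
\[
\jbk{\B_\pm[f],g}_*=\int_{\Omega^\pm}Dv^f\cdot Dv^g\,dx.
\]
In particular, $\B_\pm$ is self-adjoint, $0\le\B_\pm\le I$, and $\Ker\B_\pm=\Hdrf^\pm$.
\end{lemm}

\begin{proof}
The field $F:=1_\Omega v^f$ has compact support, so $F=\Gamma*\Delta F$. Expand $\Delta F$ by \eqref{eq_lap} and insert $\p_jF=1_\Omega\p_jv^f-\nu_jf\,d\sigma$. The surface terms add up to \eqref{eq_DL}, and we obtain the Helmholtz formula $F=\DL[f]+z$ off $\p\Omega$, where
\[
z_k=\p_k\Gamma*(1_\Omega\nabla\cdot v^f)+\sum_j\p_j\Gamma*\bigl(1_\Omega(\p_jv^f_k-\p_kv^f_j)\bigr).
\]
Each term is a component of some $\N[p]$ with $p\in L^2$, so $z\in E$. Since $F=0$ in $\Omega^+$, \eqref{eq_jump} gives $\gamma z=\B_-[f]$. Computing $\Delta z$ shows that
\[
\int_{\R^d}\nabla z:\nabla w\,dx=\int_\Omega Dv^f\cdot Dw\,dx
\]
for $w\in C_c^\infty$, and hence for $w\in E$. For $w=v^g$ the left side is $\jbk{\gamma z,g}_*$ by \eqref{eq_energy}. This is the formula for $\B_-$. Subtracting it from \eqref{eq_energy} gives the formula for $\B_+$.
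\end{proof}

We need the extension theorem for the rotation \cite{HLZ}: if $U$ is a bounded open set with Lipschitz boundary and $u,\nabla\times u\in L^2(U)$, then $u$ has an extension $\tilde u$ to $\R^d$ with
\begin{equation}\label{eq_ext}
\|\tilde u\|_{L^2(\R^d)}+\|\nabla\times\tilde u\|_{L^2(\R^d)}\le C\bigl(\|u\|_{L^2(U)}+\|\nabla\times u\|_{L^2(U)}\bigr).
\end{equation}
(One reflects the $1$-form $\sum u_j\,dx_j$ across the boundary in each Lipschitz chart and uses a partition of unity.)

\begin{lemm}\label{lemm_coercive}
There is $c>0$ such that $\jbk{\B_\pm[f],f}_*\ge c\|f\|_*^2$ for all $f\perp\Hdrf^\pm$.
\end{lemm}

\begin{proof}
Fix a ball $B\supset\overline\Omega$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\overline\Omega$. Set
\[
m(f):=\|Dv^f\|_{L^2(\Omega^\pm)}+\|v^f\|_{L^2(B)}.
\]
Let $\tilde u$ extend $v^f|_{\Omega^\pm\cap B}$ as in \eqref{eq_ext}, and let $u_0$ be the $L^2(\R^d)$-projection of $\chi\tilde u$ onto divergence-free fields. Then $\nabla\times u_0=\nabla\times(\chi\tilde u)\in L^2$, so $u_0\in H^1$ by Plancherel's theorem. The field
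\[
w:=u_0+\N[1_{\Omega^\pm}\nabla\cdot(\chi v^f)]\in E
\]
satisfies $Dw=D(\chi v^f)$ in $\Omega^\pm$ and $\|Dw\|_{L^2(\R^d)}\le Cm(f)$. By \eqref{eq_unique}, $f-\gamma w\in\Hdrf^\pm$. For $f\perp\Hdrf^\pm$, \eqref{eq_energy} therefore yields
\begin{equation}\label{eq_apriori}
\|f\|_*^2=\jbk{f,\gamma w}_*\le\|Dv^f\|_{L^2(\R^d)}\|Dw\|_{L^2(\R^d)}\le C\|f\|_*\,m(f).
\end{equation}

If the lemma failed, there would be unit vectors $f_n\perp\Hdrf^\pm$ such that $\|Dv^{f_n}\|_{L^2(\Omega^\pm)}\to0$. Every weak limit point of $(f_n)$ both lies in $\Hdrf^\pm$ and is orthogonal to it, so $f_n\to0$ weakly. Rellich's theorem gives $v^{f_n}\to0$ in $L^2(B)$. Then $m(f_n)\to0$, contrary to \eqref{eq_apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_betti}]
By Lemma \ref{lemm_B}, the spaces $\Hdrf^\pm$ are the eigenspaces of the self-adjoint operator $\NP$ for the values $\mp\frac12$, so they are orthogonal. Let $M$ be the orthogonal complement of their sum. The commuting operators $\B_\pm$ preserve $M$ and are invertible on it by Lemma \ref{lemm_coercive}. Their product vanishes on $M^\perp$. Thus $\HD=\Ran\B_+\B_-=M$, which is \eqref{eq_FJK}.

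Let $X^\pm$ be the orthogonal complement of $\GH^\pm$ in $\Hdrf^\pm$. Comparing \eqref{eq_FJK} with \eqref{eq_FK} gives
\[
\Hdf=\HD\oplus X^-\oplus X^+.
\]
Lemma \ref{lemm_dR} shows that $\dim X^\pm=b_1(\Omega^\pm)$, and \eqref{eq_betti2} follows from \eqref{eq_MV}. The two decompositions coincide exactly when $X^-=X^+=\{0\}$, that is, when $b_1(\p\Omega)=0$. For $d=3$ the components of $\p\Omega$ are closed orientable surfaces, and such a surface has $b_1=0$ exactly when it is a sphere.
\end{proof}

\section*{Discussion}

Fukushima and Kang ask how to construct the components of a given field $f$. For \eqref{eq_FK}, the test field used in Section \ref{sec_main} provides a way. Define $T_\pm:\Hs\to L^2(\Omega^\pm)$ by $T_\pm f:=\nabla\cdot v^f_\pm$. By \eqref{eq_energy}, $\|T_\pm\|\le1$ and $T_\pm^*p=\gamma\N[p]$, where $p$ is extended by zero. Every rotation-free $w\in E$ equals $\N[\nabla\cdot w]$, so Lemma \ref{lemm_grad} shows that $\Ran T_\pm^*$ is the closed space $\GH^\mp$. Hence $T_\pm^*T_\pm$ vanishes on $\Hdf^\pm$, and its spectrum on $\GH^\mp$ lies in $[c,1]$ for some $c>0$. The iteration
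\[
g_0=0,\qquad g_{n+1}=g_n+\gamma\N\bigl[1_{\Omega^\pm}\nabla\cdot v^{f-g_n}\bigr]
\]
gives $g_n=f-(I-T_\pm^*T_\pm)^nf$. It therefore converges geometrically to the $\GH^\mp$-component of $f$.

In \cite{FK}, cohomology classes are represented by harmonic fields tangent to $\p\Omega$. These need not belong to $H^1$ when the boundary is rough, which is why the higher-dimensional discussion there assumes $C^{1,1}$ regularity. The representatives in Lemma \ref{lemm_dR} satisfy no boundary condition and are restrictions of smooth fields on $\R^d$, so this regularity question does not arise.

\end{document}
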